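\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[A Semilinear Approach to the Flow of Knot Energies]
{A Semilinear Approach to the Gradient Flow of O'Hara's Knot Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blatt proved that the $L^2$-gradient flow of O'Hara's knot energy $E^\alpha$, $\alpha\in(2,3)$, plus a positive multiple of the length exists for all time and converges to a critical point. We give a short proof of this theorem.

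For curves of constant speed the flow is a semilinear parabolic equation, and a single interpolation estimate for its nonlinearity bounds all derivatives. The {\L}ojasiewicz--Simon inequality follows from the fact that $E^\alpha$ is the restriction of a convex analytic functional of the unit tangent.
\end{abstract}

\maketitle

\section{Introduction}

What happens to a knotted loop that is driven by its own repulsion? Can it form a kink or touch itself? Does it come to rest? For a family of energies due to O'Hara, Blatt answered these questions in \cite{Blatt18}. In this article we reach the same answers by a much shorter route.

Let $\T=\R/\Z$. By a \emph{knot} we mean a smooth, injective, regular curve $c:\T\to\R^n$. O'Hara \cite{OHara} introduced the energies
\[
 E^\alpha(c)=\iint_{\T^2}\Big(\frac1{|c(x)-c(y)|^\alpha}-\frac1{d_c(x,y)^\alpha}\Big)|c'(x)|\,|c'(y)|\,dx\,dy,
\]
where $d_c$ is the distance along the curve. For $\alpha\in(2,3)$, circles minimize $E^\alpha$ among curves of given length \cite{Abrams}. Curves of finite energy were characterized in \cite{Blatt12}, and critical points under a length constraint are smooth \cite{BR}.

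The $L^2$-gradient $H^\alpha$ of $E^\alpha$ was computed by Freedman, He, and Wang \cite{FHW} for $\alpha=2$ and by Reiter \cite{Reiter} for $\alpha\in[2,3)$. For a knot $\gamma$ of length $l$ parameterized by arc length it is
\begin{equation}\label{eq:H}
 H^\alpha(\gamma)(x)=\mathrm{p.v.}\!\int_{-l/2}^{l/2}P^\bot\Big\{2\alpha\frac{\Delta\gamma}{|\Delta\gamma|^{\alpha+2}}-(\alpha-2)\frac{\gamma''(x)}{|w|^\alpha}-2\frac{\gamma''(x)}{|\Delta\gamma|^\alpha}\Big\}\,dw .
\end{equation}
Here $\Delta\gamma=\gamma(x+w)-\gamma(x)$, and $P^\bot$ is the projection onto the normal space at $x$. For other parameterizations one uses $H^\alpha(c\circ\phi)=H^\alpha(c)\circ\phi$.\footnote{Taking the principal value in another parameter gives the same result: the integrand is $O(|w|^{1-\alpha})$, and a symmetric cut-off of size $\varepsilon$ stays symmetric up to $O(\varepsilon^2)$.} With $L$ the length and $\kappa$ the curvature vector, the negative gradient flow of $E=E^\alpha+\lambda L$ is
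\begin{equation}\label{eq:flow}
 \partial_tc=V(c):=-H^\alpha(c)+\lambda\kappa_c ,
\end{equation}
and the critical points of $E$ are the knots with $V=0$.

\begin{theorem}[Blatt {\cite[Theorem 1.1]{Blatt18}}]\label{thm:main}
Let $\alpha\in(2,3)$, $\lambda>0$, and let $c_0$ be a knot. Then there is a unique family of knots $c\in C^\infty([0,\infty)\times\T,\R^n)$ that solves \eqref{eq:flow} with $c(0)=c_0$. As $t\to\infty$, the curves $c(t)$ converge in $C^\infty$ to a knot that is a critical point of $E^\alpha+\lambda L$.
\end{theorem}

The statement in \cite{Blatt18} allows re-parameterizations, and it is remarked there that they can be omitted. Our proof gives this stronger form directly.

The only earlier proof that we know is the one in \cite{Blatt18}, and each of its three parts needs its own machinery. Short time existence is proved for a quasilinear system for normal graphs, using multilinear Hilbert transforms and maximal regularity in little H\"older spaces. Long time existence rests on the evolution equations of all derivatives of the curvature, on Besov space inequalities, and on Kato--Ponce estimates. Convergence is deduced from a stability theorem for normal graphs over critical points. We keep the three parts but need none of these tools. We do not reprove Blatt's additional results on rough initial data and on stability.

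Several of our ideas come from earlier work. The leading operator $Q$ below was studied in \cite{He,Reiter}, and the coercivity estimate is from \cite{Blatt12,Blatt18}. Expressing the energy through the oscillation of the unit tangent goes back to \cite{Blatt12,BR} and was developed by Blatt, Reiter, and Schikorra \cite{BRS}. Convexity in the squared chord length was exploited in \cite{Abrams}. Choosing the tangential velocity so that the leading term has constant coefficients is the device of Hou, Lowengrub, and Shelley \cite{HLS}. We preserve the resulting constraint in the way familiar from the harmonic map flow \cite{ES}. The convergence argument follows the method of Simon \cite{Simon}. {\L}ojasiewicz--Simon inequalities on manifolds of arc length curves were proved by Okabe and Schrader \cite{OS} for the elastic energy and by D\"ohrer and Freches \cite{DF} for tangent-point energies, in both cases for Sobolev gradient flows. The latter authors note that analyticity appears harder to obtain for $E^\alpha$.

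Here is the plan. In Section~\ref{sec:short} we parameterize the curves with constant speed. Up to a change of time, the flow becomes $\partial_tu+Qu=N(u)$, where $Q$ is a Fourier multiplier of order $\alpha+1$ and $N$ has order $\alpha$. Duhamel's formula solves this equation for a short time. In Section~\ref{sec:long} we show that, on sublevel sets of $E$, the map $N$ obeys a \emph{linear} bound of order less than $\alpha+1$ (Proposition~\ref{prop:tame}). The basic energy estimate for $\partial_t+Q$ then bounds all derivatives uniformly in time. In Section~\ref{sec:asymptotics} we use that $E^\alpha$ is the integral of a convex analytic function of a nonnegative quadratic form in the unit tangent. This gives both hypotheses of the abstract {\L}ojasiewicz--Simon inequality, without linearizing $H^\alpha$.

That abstract inequality (Theorem~\ref{thm:abstract}) and the textbook estimates in Appendix~\ref{app:sobolev} are the only results we quote, apart from basic functional analysis.

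\subsection*{Notation}
We write $I=[-\frac12,\frac12]$, a prime for $\partial_x$, and $\bar f=\int_\T f\,dx$. The Sobolev space $W^s=W^{s,2}(\T)$ carries the norm
\[
 \|f\|_s^2=\sum_{k\in\Z}\langle k\rangle^{2s}|\hat f(k)|^2,\qquad \langle k\rangle=\max(1,|k|).
\]
Since $2<\alpha<3$, we can fix
\[
 a=\tfrac{\alpha-1}2\in(\tfrac12,1),\qquad 0<\delta<\min(a-\tfrac12,\,1-a),\qquad r=a-\delta>\tfrac12 .
\]
Constants may depend on $\alpha,\lambda,\delta,n$ and on the Sobolev index.

\section{Short Time Existence}\label{sec:short}

In this section we prove the following.

\begin{theorem}[Short time existence]\label{thm:short}
For every knot $c_0$, equation \eqref{eq:flow} has a smooth solution with $c(0)=c_0$ on some interval $[0,T)$. Any two such solutions agree as long as both exist.
\end{theorem}

\subsection{Semilinear Structure of the Gradient}

For a continuous map $\tau:\T\to\R^n$ and $(x,w)\in\T\times I$, let $q=q_\tau$ be the variance of $\tau$ between $x$ and $x+w$:
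\begin{equation}\label{eq:q}
\begin{aligned}
 q_\tau(x,w)&=\frac12\int_0^1\!\!\int_0^1|\tau(x+\sigma_1w)-\tau(x+\sigma_2w)|^2\,d\sigma_1d\sigma_2\\
 &=\int_0^1|\tau(x+\sigma w)|^2d\sigma-\Big|\int_0^1\tau(x+\sigma w)\,d\sigma\Big|^2 .
\end{aligned}
\end{equation}
To each non-constant $u\in C^1(\T,\R^n)$ we associate
\[
 \ell=\|u'\|_0,\qquad\gamma=u/\ell,\qquad\tau=\gamma' .
\]
Let $\cU\subset C^1$ be the open set of those $u$ for which $q_\tau<1$ on $\T\times I$. If $u$ has constant speed, then $\ell=L(u)$, $|\tau|=1$, and
\begin{equation}\label{eq:chord}
 |\Delta\gamma|^2=w^2(1-q).
\end{equation}
So a curve of constant speed lies in $\cU$ if and only if it is injective.

Let $u$ be a knot of constant speed. We insert \eqref{eq:chord} and Taylor's formula
\[
 \Delta\gamma=w\tau+w^2p,\qquad p(x,w)=\int_0^1(1-\sigma)\,\tau'(x+\sigma w)\,d\sigma,
\]
into \eqref{eq:H}. As $P^\bot\tau=0$, the integrand becomes
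\[
 |w|^{-\alpha}P^\bot\big\{\alpha(2p-\tau')+G(q)\,p-2F(q)\,\tau'\big\},
\]
where
\[
 F(z)=(1-z)^{-\alpha/2}-1,\qquad G(z)=2\alpha\big((1-z)^{-1-\alpha/2}-1\big).
\]
Since $H^\alpha(u)=\ell^{-\alpha}H^\alpha(\gamma)$ and $\kappa_u=\tau'/\ell$, we obtain
\begin{equation}\label{eq:V}
 V(u)=\ell^{-\alpha}P^\bot Z,\qquad Z=-Q\gamma+R,
\end{equation}
with
\begin{align}
 Qf(x)&=\alpha\;\mathrm{p.v.}\!\int_I\Big(2\,\frac{f(x+w)-f(x)-wf'(x)}{w^2}-f''(x)\Big)\frac{dw}{|w|^\alpha},\notag\\
 R&=\lambda\ell^{\alpha-1}\tau'+\int_I\big(2F(q)\,\tau'-G(q)\,p\big)\frac{dw}{|w|^\alpha}.\label{eq:R}
\end{align}

\begin{lemma}[Properties of $Q$]\label{lem:Q}
The operator $Q$ is a Fourier multiplier with symbol $m$ satisfying $C^{-1}|k|^{\alpha+1}\le m(k)\le C|k|^{\alpha+1}$ for $k\in\Z$. For $s\ge0$, the bilinear operator $\Gamma(f,g)=\frac12\big(f\cdot Qg+g\cdot Qf-Q(f\cdot g)\big)$ satisfies
\begin{equation}\label{eq:Gamma}
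 \|\Gamma(f,g)\|_s\le C\big(\|f\|_{r+1}\|g\|_{s+\alpha}+\|f\|_{s+\alpha}\|g\|_{r+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Applying $Q$ to $e^{2\pi ikx}$ gives
\[
 m(k)=2\alpha\int_I\frac{\varphi(2\pi kw)}{|w|^{\alpha+2}}\,dw,\qquad\varphi(v)=\cos v-1+\frac{v^2}2 ,
\]
which makes sense for all real $k$. The functions $\varphi(v)|v|^{-\alpha-2}$ and $|\varphi'(v)|\,|v|^{-\alpha-1}$ are positive for $v\ne0$ and integrable over $\R$. The substitution $v=2\pi kw$ therefore gives the bounds on $m$, and also $|m'(k)|\le C|k|^\alpha$ for real $k$. For $|j|\le|k|$ it follows that
\[
 |m(j)+m(k)-m(j+k)|\le C|j|\,|k|^\alpha,\qquad\langle j+k\rangle\le2\langle k\rangle .
\]
Hence $\langle l\rangle^s|\widehat{\Gamma(f,g)}(l)|$ is at most $C\sum_{j+k=l}|j||\hat f(j)|\,\langle k\rangle^{s+\alpha}|\hat g(k)|$ plus the same sum with $f$ and $g$ exchanged. Young's inequality for convolutions and \eqref{eq:embedding} give \eqref{eq:Gamma}.
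\end{proof}

From now on we use \eqref{eq:R} and $Z=-Q\gamma+R$ as definitions for all sufficiently regular $u\in\cU$, of constant speed or not. We put
\begin{equation}\label{eq:beta}
 \beta=\tau\cdot R'-\Gamma(\tau,\tau),\qquad\text{so that}\qquad\tau\cdot Z'=\beta-\tfrac12Q|\tau|^2,
\end{equation}
and we let $\psi$ be the periodic function with $\psi'=\bar\beta-\beta$ and $\bar\psi=0$. The equation that we shall solve is $\partial_tu=\ell^{-\alpha}(Z+\psi\tau)$, or equivalently
\begin{equation}\label{eq:semi}
 \ell^{\alpha+1}\partial_tu+Qu=N(u):=\ell\,(R+\psi\tau).
\end{equation}

\begin{proposition}[Semilinear structure]\label{prop:structure}
For $s\ge2$, the maps $R$ and $N$ are smooth from $\cU\cap W^{s+\alpha}$ to $W^s$.
\end{proposition}

\begin{proof}
The map $u\mapsto(\tau,\ell)$ is smooth with values in $W^{s+\alpha-1}\times(0,\infty)$, and $W^{s+\alpha-1}\subset W^{s+1}$. Consider the Banach algebra $\mathcal A=C^0(I,W^s)$. The components of $p$ are bounded linear maps of $\tau\in W^{s+1}$ into $\mathcal A$, and
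\[
 \frac q{w^2}=\frac12\int_0^1\!\!\int_0^1\Big|\int_{\sigma_2}^{\sigma_1}\tau'(x+\sigma w)\,d\sigma\Big|^2d\sigma_1d\sigma_2
\]
is a bounded quadratic one. By \eqref{eq:moser}, an element of the complexification of $\mathcal A$ without zeros is invertible, so the spectrum of an element is its range. The functions $F(z)/z$ and $G(z)/z$ are holomorphic off $[1,\infty)$. By the holomorphic functional calculus they act analytically on $\{g\in\mathcal A:g<1\}$. Thus $w^{-2}\big(2F(q)\tau'-G(q)p\big)\in\mathcal A^n$ depends smoothly on $u$. As $|w|^{2-\alpha}$ is integrable over $I$, so does $R\in W^s$.

Together with \eqref{eq:Gamma}, this shows that $\beta\in W^{s-1}$ depends smoothly on $u$. The same follows for $\psi\in W^s$ and for $N\in W^s$.
\end{proof}

\subsection{Short Time Existence}

We first solve \eqref{eq:semi} by the usual argument for semilinear equations (cf.\ \cite{Henry}), and then return to \eqref{eq:flow}.

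\begin{proposition}[The semilinear equation]\label{prop:local}
For every smooth $u_0\in\cU$, equation \eqref{eq:semi} has a unique maximal smooth solution $u:[0,T)\to\cU$ with $u(0)=u_0$. If $u(t)-\bar u(t)$ stays in a compact subset of $\cU\cap W^{2+\alpha}$, then $T=\infty$.
\end{proposition}

\begin{proof}
The invertible change of time $d\tilde t=\ell^{-\alpha-1}dt$ turns \eqref{eq:semi} into $\partial_{\tilde t}u+Qu=N(u)$. Writing $t$ for $\tilde t$, we have to solve
\begin{equation}\label{eq:duhamel}
 u(t)=e^{-tQ}u_0+\int_0^te^{-(t-t')Q}N(u(t'))\,dt' .
\end{equation}
By Lemma~\ref{lem:Q}, $\|e^{-tQ}f\|_{s+\nu}\le Ct^{-\nu/(\alpha+1)}\|f\|_s$ for $0<t\le1$, and this factor is integrable if $0\le\nu<\alpha+1$. Take $\nu=\alpha$ and $s=2$. By Proposition~\ref{prop:structure}, $N$ is bounded and Lipschitz near $u_0$. So for small $S$, the right-hand side of \eqref{eq:duhamel} is a contraction on a small ball around $u_0$ in $C^0([0,S],W^{2+\alpha})$. This gives existence and uniqueness.

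For $u_0$ in a compact subset of $\cU\cap W^{2+\alpha}$, both $S$ and a positive lower bound for $\ell$ on the ball can be chosen uniformly. The same is then true of the existence time in the original variable. Since \eqref{eq:semi} is invariant under translations of $\R^n$, the continuation criterion follows.

Finally, let $u\in C^0([0,S],W^{s+\alpha})$ with $s\ge2$. Then \eqref{eq:duhamel} with $\nu=\alpha+\frac12$ gives $u\in C^0([0,S],W^{s+\alpha+1/2})$. By induction $u$ is smooth in $x$. Since $N$ is smooth, the equation shows that $u$ is smooth in $t$ as well.
\end{proof}

Given a knot $c_0$, we write $c_0=u_0\circ\phi_0$ with $\phi_0(x)=L(c_0)^{-1}\int_0^x|c_0'|$. Then $u_0$ is a knot of constant speed.

\begin{lemma}[Equivalence of the two flows]\label{lem:gauge}
Let $u$ be a smooth solution of \eqref{eq:semi} in $\cU$ with $u(0)=u_0$. Then each $u(t)$ is a knot of constant speed, and
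\begin{equation}\label{eq:chi}
 \partial_tu=V(u)+\chi u',\qquad\chi=\ell^{-\alpha-1}(\psi+\tau\cdot Z).
\end{equation}
If $\phi(t):\T\to\T$ are the diffeomorphisms defined by
\begin{equation}\label{eq:phi}
 \partial_t\phi=-\chi(t,\phi),\qquad\phi(0)=\phi_0,
\end{equation}
then $c=u\circ\phi$ solves \eqref{eq:flow} with $c(0)=c_0$. Every smooth solution of \eqref{eq:flow} with $c(0)=c_0$ arises in this way.
\end{lemma}

\begin{proof}
The function $\rho=|u'|^2-\ell^2=\ell^2(|\tau|^2-1)$ has mean zero and vanishes at $t=0$. By \eqref{eq:beta},
\[
 \ell^{\alpha+1}\partial_t|u'|^2=2\ell^2\,\tau\cdot(Z'+\psi'\tau+\psi\tau')=-Q\rho+2\psi'\rho+\psi\rho'+2\ell^2\bar\beta .
\]
We multiply by $\rho$ and integrate. Terms that are constant in $x$ drop out, so
\[
 \frac{\ell^{\alpha+1}}2\frac d{dt}\|\rho\|_0^2=-\int_\T\rho\,Q\rho\,dx+\frac32\int_\T\psi'\rho^2dx\le\frac32\|\psi'\|_{L^\infty}\|\rho\|_0^2 .
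\]
Gronwall's lemma gives $\rho=0$. Now \eqref{eq:chi} follows from \eqref{eq:V}, and $c$ solves \eqref{eq:flow} by the chain rule.

Conversely, let $c$ solve \eqref{eq:flow}. For a function $\omega$ with $\omega(0)=0$, define $u$ by
\[
 c=u\circ\phi,\qquad\phi(t,x)=\omega(t)+\frac1{L(c(t))}\int_0^x|c'(t,y)|\,dy .
\]
Then $u$ has constant speed, and by \eqref{eq:V}
\[
 \partial_tu=\ell^{-\alpha}(Z+\tilde\psi\tau),\qquad\tilde\psi=-\tau\cdot Z-\ell^{\alpha+1}(\partial_t\phi)\circ\phi^{-1}.
\]
Changing $\omega$ only shifts the parameter of $u$. Hence the mean of $\tilde\psi$ is $-\ell^{\alpha+1}\dot\omega$ plus a smooth function of $t$ that does not depend on $\omega$, and we can choose $\omega$ so that this mean vanishes. Moreover, $\dot\ell=\tau\cdot\partial_tu'=\ell^{-\alpha}(\beta+\tilde\psi')$ is independent of $x$. Therefore $\tilde\psi=\psi$, which gives \eqref{eq:semi} and \eqref{eq:phi}.
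\end{proof}

Theorem~\ref{thm:short} follows from Proposition~\ref{prop:local}, Lemma~\ref{lem:gauge}, and the unique solvability of the ordinary differential equation \eqref{eq:phi}.

\section{Long Time Existence}\label{sec:long}

Our next goal is the following theorem. By Lemma~\ref{lem:gauge}, it implies the existence statement of Theorem~\ref{thm:main}.

\begin{theorem}[Long time existence]\label{thm:long}
Let $u_0$ be a knot of constant speed. Then the solution of \eqref{eq:semi} with $u(0)=u_0$ exists for all $t\ge0$, and $\sup_{t\ge0}\|u'(t)\|_s<\infty$ for every $s$.
\end{theorem}

\subsection{Coercivity of the Energy}

Let $d\mu=|w|^{-\alpha}dx\,dw$ on $\T\times I$. By \eqref{eq:chord}, a knot $u$ of constant speed has energy
\begin{equation}\label{eq:energy}
 E(u)=\cF(\tau,\ell):=\ell^{2-\alpha}\cE(\tau)+\lambda\ell,\qquad\cE(\tau):=\int F(q_\tau)\,d\mu .
\end{equation}
For any $\eta\in W^a$, Plancherel's theorem and \eqref{eq:q} give
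\[
 \int q_\eta\,d\mu=\sum_{k\ne0}|\hat\eta(k)|^2|k|^{\alpha-1}\int_{-|k|/2}^{|k|/2}\frac{1-\sinc^2(\pi v)}{|v|^\alpha}\,dv ,
\]
where $\sinc v=(\sin v)/v$. The last integrand is positive and integrable over $\R$, so
\begin{equation}\label{eq:norm}
 C^{-1}\|\eta-\bar\eta\|_a^2\le\int q_\eta\,d\mu\le C\|\eta-\bar\eta\|_a^2 .
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
For every $M$ there is a constant $C$ such that all knots $u$ of constant speed with $E(u)\le M$ satisfy
\[
 C^{-1}\le\ell\le C,\qquad\|\tau\|_a\le C,\qquad q\le1-C^{-1}.
\]
\end{lemma}

\begin{proof}
We have $F(z)\ge\frac\alpha2z$, $\bar\tau=0$, and $\|\tau\|_0=1$. So \eqref{eq:norm} gives $\cE(\tau)\ge C^{-1}\|\tau\|_a^2\ge C^{-1}$. Now \eqref{eq:energy} bounds $\ell$ from both sides, and then it bounds $\cE(\tau)$ and $\|\tau\|_a$.

By \eqref{eq:embedding}, $|\tau(x+w)-\tau(x)|\le C|w|^\delta$. Hence $q\le\frac12$ for $|w|\le w_0$, with $w_0=w_0(M)>0$. Now let $w_0\le|w|\le\frac12$, and suppose that $d=|\Delta\gamma(x,w)|\le w_0/4$. If $|y-x|\le d$ and $|z-x-w|\le d$, then $|\gamma(y)-\gamma(z)|\le3d$ and $d_\gamma(y,z)\ge w_0/2$. Since the integrand of $E^\alpha$ is nonnegative,
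\[
 C\ge\cE(\tau)=E^\alpha(\gamma)\ge4d^2\big((3d)^{-\alpha}-(w_0/2)^{-\alpha}\big).
\]
As $\alpha>2$, this bounds $d$ from below, and \eqref{eq:chord} gives the bound on $q$.
\end{proof}

\begin{lemma}[Analyticity and first variation]\label{lem:variation}
The functional $\cE$ is real analytic on the open set $\{\tau\in W^a:q_\tau<1\}$. Let $u$ be a knot of constant speed, and let $h\in W^{a+1}$ satisfy $h'=\ell\eta+b\tau$, where $\eta\cdot\tau=0$ and $b\in\R$. Then
\begin{equation}\label{eq:variation}
 d\cF(\tau,\ell)(\eta,b)=-\ell\int_\T V(u)\cdot h\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:embedding} and \eqref{eq:norm}, $\tau\mapsto q_\tau$ is a bounded quadratic map from $W^a$ into both $C^0(\T\times I)$ and $L^1(\mu)$. The map $g\mapsto F(g)/g$ is analytic on $\{g\in C^0(\T\times I):g<1\}$. Since $\cE(\tau)$ is the pairing of $q_\tau\in L^1(\mu)$ with $F(q_\tau)/q_\tau\in C^0$, it is analytic. Formula \eqref{eq:variation} is the known first variation formula, written in our variables. We verify it in Appendix~\ref{app:variation}.
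\end{proof}

Taking $h=\partial_tu$ and using \eqref{eq:chi}, we see that the solution in Theorem~\ref{thm:long} satisfies
\begin{equation}\label{eq:dissipation}
 \frac d{dt}E(u)=-\ell\,\|V(u)\|_0^2 .
\end{equation}

\subsection{The Interpolation Estimate}

The mechanism is simple. Because $r=a-\delta$ and $\|\tau\|_a$ is bounded, each product saves $\delta$ derivatives.

\begin{proposition}[Linear bound for $N$]\label{prop:tame}
For every $M$ and $s\ge2$ there is a constant $C$ such that all knots $u$ of constant speed with $E(u)\le M$ satisfy
\[
 \|N(u)\|_s\le C\|\tau\|_{s+\alpha-\delta}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:coercive} and \eqref{eq:logconvex} give
\begin{equation}\label{eq:merge}
 \|\tau\|_{s_1}\|\tau\|_{s_2}\le C\|\tau\|_{s_1+s_2-a}\qquad\text{for }s_1,s_2\ge a .
\end{equation}
We say that $f$ has \emph{order} $\nu$ if $\|f\|_s\le C(s,M)\|\tau\|_{s+\nu}$ for all $s\ge0$. In that case $\|f\|_{L^\infty}\le C\|\tau\|_{r+\nu}$. By \eqref{eq:product} and \eqref{eq:merge},
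\begin{equation}\label{eq:rule}
 \text{if $f,g$ have orders $\nu_1,\nu_2\ge a$, then $fg$ has order $\nu_1+\nu_2-\delta$.}
\end{equation}

\emph{Step 1: $R$ has order $\alpha-\delta$.} Let $\nu=a+\delta/2<1$. All bounds in this step are uniform in $w,\sigma_1,\sigma_2$. By \eqref{eq:embedding}, the function
\[
 |w|^{-\nu}\big(\tau(\cdot+\sigma_1w)-\tau(\cdot+\sigma_2w)\big)
\]
has order $\nu$. So by \eqref{eq:q} and \eqref{eq:rule}, $|w|^{-2\nu}q$ has order $2\nu-\delta=\alpha-1$. Since $0\le q\le1-C^{-1}$ and $F(0)=G(0)=0$, estimate \eqref{eq:moser} gives the same order for $|w|^{-2\nu}F(q)$ and $|w|^{-2\nu}G(q)$. Both $p$ and $\tau'$ have order $1$. The integrand in \eqref{eq:R} is therefore $|w|^{2\nu-\alpha}=|w|^{\delta-1}$ times a function of order $\alpha-\delta$. Integration in $w$ proves the claim. It follows that $Z=-Q\gamma+R$ has order $\alpha$.

\emph{Step 2: $\|\psi\|_s\le C\|\tau\|_{s+\alpha-\delta}$ for $s\ge2$.} By \eqref{eq:beta}, \eqref{eq:product}, and \eqref{eq:Gamma},
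\[
 \|\psi\|_s\le C\|\beta\|_{s-1}\le C\big(\|R\|_s+\|R\|_{r+1}\|\tau\|_{s-1}+\|\tau\|_{r+1}\|\tau\|_{s-1+\alpha}\big).
\]
Step 1 and \eqref{eq:merge} bound each term by $C\|\tau\|_{s+\alpha-\delta}$.

\emph{Step 3: $\|\psi\|_{L^\infty}\le C\|\tau\|_{r+\alpha}$.} Since $|\tau|=1$, we have $\beta=\tau\cdot Z'$. Hence
\[
 (\psi+\tau\cdot Z)'=\tau'\cdot Z-\overline{\tau'\cdot Z}.
\]
Using $\bar\psi=0$, Step 1, and \eqref{eq:merge}, we get
\[
 \|\psi\|_{L^\infty}\le\osc\psi\le2\|Z\|_{L^\infty}+2\|\tau'\|_0\|Z\|_0\le C\big(\|\tau\|_{r+\alpha}+\|\tau\|_{1-a+\alpha}\big).
\]
The claim follows because $1-a<\frac12<r$.

By \eqref{eq:product}, Steps 2 and 3, and \eqref{eq:merge}, we finally obtain
\[
 \|\psi\tau\|_s\le C\big(\|\psi\|_s+\|\psi\|_{L^\infty}\|\tau\|_s\big)\le C\|\tau\|_{s+\alpha-\delta}.
\]
Together with Step 1 and the bound on $\ell$, this proves the proposition.
\end{proof}

\subsection{Proof of Long Time Existence}

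\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $[0,T)$ be the maximal interval of existence. By Lemma~\ref{lem:gauge} and \eqref{eq:dissipation}, both Lemma~\ref{lem:coercive} and Proposition~\ref{prop:tame} apply to every $u(t)$ with $M=E(u_0)$.

Let $s\ge3$. We differentiate \eqref{eq:semi} in $x$ and take the $W^s$ scalar product with $u'$. Note that $u'$ has mean zero and that $\alpha+1=2(a+1)$. Lemma~\ref{lem:Q} and Proposition~\ref{prop:tame} give, for some $c_1>0$,
\[
 \frac{\ell^{\alpha+1}}2\frac d{dt}\|u'\|_s^2+c_1\|u'\|_{s+a+1}^2
 \le C\|N(u)\|_{s-a}\|u'\|_{s+a+1}
 \le C\|u'\|_{s+a+1-\delta}\|u'\|_{s+a+1}.
\]
Since $\|u'\|_0=\ell\le C$, interpolation and Young's inequality bound the right-hand side by $\frac{c_1}2\|u'\|_{s+a+1}^2+C$. Thus
\[
 \frac d{dt}\|u'\|_s^2+C^{-1}\|u'\|_s^2\le C
\]
with $C$ independent of $t$ and $T$, and $\|u'\|_s$ is bounded on $[0,T)$. Together with $\ell\ge C^{-1}$ and $q\le1-C^{-1}$, these bounds keep $u-\bar u$ in a compact subset of $\cU\cap W^{2+\alpha}$. By Proposition~\ref{prop:local}, $T=\infty$.
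\end{proof}

\section{Asymptotics of the Flow}\label{sec:asymptotics}

\subsection{{\L}ojasiewicz--Simon Gradient Estimate}

Convergence will follow from the next inequality.

\begin{theorem}[Gradient estimate]\label{thm:LS}
Let $u_*$ be a knot of constant speed, with unit tangent $\tau_*$ and length $\ell_*$. There are $\theta\in[\frac12,1)$ and $C<\infty$ such that
\[
 |E(u)-E(u_*)|^\theta\le C\|V(u)\|_0
\]
for all knots $u$ of constant speed with $(\tau,\ell)$ close to $(\tau_*,\ell_*)$ in $W^a\times\R$.
\end{theorem}

We derive it from the Hilbert space case of \cite[Theorem 1]{FM}; see also \cite{Simon,Chill}.

\begin{theorem}[Abstract {\L}ojasiewicz--Simon inequality]\label{thm:abstract}
Let $f$ be a real analytic function near a point $y_*$ of a real Hilbert space $Y$. Assume that $df(y_*)=0$ and that $d^2f(y_*):Y\to Y^*$ is Fredholm of index zero. Then there are $\theta\in[\frac12,1)$ and $C<\infty$ such that $|f(y)-f(y_*)|^\theta\le C\|df(y)\|_{Y^*}$ for all $y$ near $y_*$.
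\end{theorem}

If $df(y_*)\ne0$, the same conclusion holds by continuity.

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
\emph{Step 1: A chart.} Unit tangents of closed curves lie in $\mathcal M=\Phi^{-1}(1,0)$, where
\[
 \Phi:W^a(\T,\R^n)\to W^a(\T,\R)\times\R^n,\qquad\Phi(\tau)=(|\tau|^2,\bar\tau).
\]
This is a polynomial map with $d\Phi(\tau_*)\eta=(2\tau_*\cdot\eta,\bar\eta)$. The fields $\eta=g\tau_*$ reach every first component. The fields $\eta=v-(v\cdot\tau_*)\tau_*$, $v\in\R^n$, have first component zero, and
\[
 v\cdot\bar\eta=\int_\T\big(|v|^2-(v\cdot\tau_*)^2\big)\,dx>0\qquad\text{for }v\ne0,
\]
because $u_*$ does not lie on a line. So $d\Phi(\tau_*)$ is onto. Let $X$ be its kernel. The analytic implicit function theorem gives an analytic map $\Psi$ from a neighborhood of $0$ in $X$ onto a neighborhood of $\tau_*$ in $\mathcal M$, with
\[
 \Psi(\eta)-\tau_*-\eta\in X^\bot,\qquad\Psi(0)=\tau_*,\qquad d\Psi(0)\eta=\eta .
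\]
By Lemma~\ref{lem:variation}, the function $f(\eta,\ell)=\cF(\Psi(\eta),\ell)$ is analytic near $y_*=(0,\ell_*)$ in $Y=X\times\R$.

\emph{Step 2: The Hessian.} Up to terms of finite rank, $d^2f(y_*)$ is $\ell_*^{2-\alpha}$ times the quadratic form
\begin{equation}\label{eq:hessian}
 \eta\mapsto d^2\cE(\tau_*)(\eta,\eta)+d\cE(\tau_*)\big(d^2\Psi(0)(\eta,\eta)\big)
\end{equation}
on $X$. Write $q_{\tau_*+\varepsilon\eta}=q_*+\varepsilon\dot q+\varepsilon^2q_\eta$. On $[0,1)$ we have $F'\ge\alpha/2$ and $F''\ge0$. Since $\bar\eta=0$, estimate \eqref{eq:norm} shows that the first term is coercive:
\[
 d^2\cE(\tau_*)(\eta,\eta)=\int\big(2F'(q_*)\,q_\eta+F''(q_*)\,\dot q^2\big)\,d\mu\ge\alpha\int q_\eta\,d\mu\ge C^{-1}\|\eta\|_a^2 .
\]
Differentiating $\Phi\circ\Psi=(1,0)$ twice gives $d\Phi(\tau_*)\big(d^2\Psi(0)(\eta,\eta)\big)=-(2|\eta|^2,0)$. Now $d^2\Psi(0)$ takes values in $X^\bot$, where $d\Phi(\tau_*)$ is invertible. So the second term in \eqref{eq:hessian} equals $\Lambda(|\eta|^2)$ for a bounded linear functional $\Lambda$ on the algebra $W^a$. Such a $\Lambda$ is a norm limit of functionals $g\mapsto\int\zeta g\,dx$ with smooth $\zeta$, and the forms $\int\zeta|\eta|^2dx$ are compact on $W^a$. Hence the second term is compact. Thus $d^2f(y_*)$ is a compact perturbation of an isomorphism, and therefore Fredholm of index zero.

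\emph{Step 3: The gradient.} Let $u$ be a knot of constant speed with $(\tau,\ell)$ close to $(\tau_*,\ell_*)$, say $\tau=\Psi(\eta)$, and let $(\xi,b)\in Y$. The field $d\Psi(\eta)\xi$ is tangent to $\mathcal M$ at $\tau$, so it is pointwise orthogonal to $\tau$ and has mean zero. Hence $\ell\,d\Psi(\eta)\xi+b\tau$ has a periodic primitive $h$ with $\|h\|_0\le C\|(\xi,b)\|_Y$. By \eqref{eq:variation},
\[
 \|df(\eta,\ell)\|_{Y^*}\le C\|V(u)\|_0 .
\]
Since $f(\eta,\ell)=E(u)$, Theorem~\ref{thm:abstract} and the remark after it finish the proof.
\end{proof}

\subsection{Completion of the Proof of Theorem~\ref{thm:main}}

Let $u$ be the solution from Theorem~\ref{thm:long}, and let $c=u\circ\phi$ be as in Lemma~\ref{lem:gauge}. Only the convergence of $c$ remains to be shown. We write $V=V(u(t))$ and
\[
 e(t)=E(u(t))-E_\infty\ge0,\qquad E_\infty=\lim_{t\to\infty}E(u(t)).
\]

By Theorem~\ref{thm:long} and Lemma~\ref{lem:coercive}, the curve $t\mapsto(\tau,\ell)$ is precompact in $W^a\times\R$. Each of its limit points as $t\to\infty$ belongs to a knot of constant speed with energy $E_\infty$. We cover the compact set of limit points by finitely many neighborhoods from Theorem~\ref{thm:LS} and take the largest of the exponents. This gives $\theta<1$ and $t_0$ such that
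\[
 e^\theta\le C\|V\|_0\qquad\text{for }t\ge t_0 .
\]
Choose $\varepsilon\in(0,1)$ with $\theta(1+\varepsilon)<1$. For $t\ge t_0$, as long as $e>0$, identity \eqref{eq:dissipation} gives
\[
 \|V\|_0^{1-\varepsilon}=\frac{\|V\|_0^2}{\|V\|_0^{1+\varepsilon}}\le-C\,\frac{\dot e}{e^{\theta(1+\varepsilon)}}=-C\frac d{dt}\,e^{1-\theta(1+\varepsilon)} .
\]
If $e$ reaches zero, then $V=0$ from that time on. In either case $\|V\|_0^{1-\varepsilon}$ is integrable over $[0,\infty)$. All Sobolev norms of $V$ are bounded in time, by \eqref{eq:V}, Theorem~\ref{thm:long}, and the fact that $Z$ has order $\alpha$. So $\|V\|_s\le\|V\|_0^{1-\varepsilon}\|V\|_{s/\varepsilon}^\varepsilon$ is integrable for every $s$.

From \eqref{eq:chi} we get $\dot\ell=\tau\cdot V'+\ell\chi'$, and hence $\ell\chi'=\overline{\tau\cdot V'}-\tau\cdot V'$. Consequently
\begin{equation}\label{eq:integrable}
 \int_0^\infty\big(\|V\|_{C^k}+\|\chi'\|_{C^k}\big)\,dt<\infty\qquad\text{for all }k .
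\end{equation}
By \eqref{eq:phi}, $\partial_t\log\phi'=-\chi'\circ\phi$, so $\phi'$ and $1/\phi'$ are bounded. For $k\ge2$,
\[
 \partial_t\phi^{(k)}=-(\chi'\circ\phi)\,\phi^{(k)}+\sum_{j=2}^k(\chi^{(j)}\circ\phi)\,P_{j,k}\big(\phi',\dots,\phi^{(k-1)}\big)
\]
with polynomials $P_{j,k}$. By \eqref{eq:integrable}, Gronwall's lemma, and induction, each $\phi^{(k)}$ is bounded uniformly in time.

It follows that every $C^k$-norm of $\partial_tc=V\circ\phi$ is integrable in time. Thus $c(t)$ converges in $C^\infty$ to a curve $c_\infty$. Lemma~\ref{lem:coercive}, \eqref{eq:chord}, and the lower bound on $\phi'$ give
\[
 |c(t,x)-c(t,y)|\ge C^{-1}\dist_\T(x,y)
\]
for all $t$, so $c_\infty$ is a knot. The constant speed parameterizations of $c(t)$ based at $x=0$ converge smoothly to that of $c_\infty$. By \eqref{eq:V} and Proposition~\ref{prop:structure}, $V(c(t))\to V(c_\infty)$ uniformly, and \eqref{eq:integrable} forces $V(c_\infty)=0$. This proves Theorem~\ref{thm:main}.\qed

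\appendix

\section{Standard Estimates in Sobolev Spaces}\label{app:sobolev}

The Cauchy--Schwarz inequality and $|e^{iv}-1|\le2|v|^\nu$ give
\begin{equation}\label{eq:embedding}
 \|f\|_{L^\infty}\le\sum_k|\hat f(k)|\le C\|f\|_r,\qquad\|f(\cdot+w)-f\|_s\le C|w|^\nu\|f\|_{s+\nu}
\end{equation}
for $0\le\nu\le1$. By H\"older's inequality, $s\mapsto\log\|f\|_s$ is convex. In particular,
\begin{equation}\label{eq:logconvex}
 \|f\|_{s_1}\|f\|_{s_2}\le\|f\|_a\|f\|_{s_1+s_2-a}\qquad\text{for }s_1,s_2\ge a .
\end{equation}
We also use Moser's estimates for $s\ge0$. The first is
\begin{equation}\label{eq:product}
 \|fg\|_s\le C\big(\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty}\big).
\end{equation}
For the second, let $\Theta$ be smooth near a compact set $K\subset\R$ containing $0$, with $\Theta(0)=0$. Then
\begin{equation}\label{eq:moser}
 \|\Theta\circ f\|_s\le C(s,\Theta,K)\,\|f\|_s\qquad\text{for all }f\in W^s\text{ with values in }K .
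\end{equation}
Both are immediate for $s=0$. For $s>0$ they are proved on $\R$ in \cite[Corollary 2.86 and Theorem 2.87]{BCD}, and the periodic versions follow by multiplying with a cut-off function.

\section{The First Variation}\label{app:variation}

We verify \eqref{eq:variation}. Since $b=\tau\cdot h'$, the length term contributes
\[
 \lambda b=-\lambda\int_\T\tau'\cdot h\,dx=-\ell\int_\T\lambda\kappa_u\cdot h\,dx .
\]
As $H^\alpha(u)=\ell^{-\alpha}H^\alpha(\gamma)$, it remains to show that
\[
 J:=\ell\,d\cE(\tau)\eta+(2-\alpha)\,b\,\cE(\tau)=\int_\T H^\alpha(\gamma)\cdot h\,dx .
\]
By \eqref{eq:q} and $\eta\cdot\tau=0$, the derivative of $q$ in the direction $\ell\eta=h'-b\tau$ is $-2w^{-2}\Delta\gamma\cdot(\Delta h-b\Delta\gamma)$. With \eqref{eq:chord} this gives
\[
 J=\lim_{\varepsilon\to0}\int_{\varepsilon<|w|<\frac12}\int_\T\Big(-\alpha\frac{\Delta\gamma\cdot\Delta h}{|\Delta\gamma|^{\alpha+2}}+bA\Big)dx\,dw,\qquad A=\frac2{|\Delta\gamma|^\alpha}+\frac{\alpha-2}{|w|^\alpha}.
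\]
By the symmetry $(x,w)\mapsto(x+w,-w)$, we may replace $\Delta h$ by $-2h(x)$. In the second term we write $b=(\tau\cdot h)'-\tau'\cdot h$, integrate by parts in $x$, and use
\[
 \partial_x|\Delta\gamma|^{-\alpha}=\partial_w|\Delta\gamma|^{-\alpha}+\alpha\frac{\Delta\gamma\cdot\tau}{|\Delta\gamma|^{\alpha+2}} .
\]
The integrand becomes
\[
 \Big(2\alpha\frac{P^\bot\Delta\gamma}{|\Delta\gamma|^{\alpha+2}}-A\tau'\Big)\cdot h-2(\tau\cdot h)\,\partial_w|\Delta\gamma|^{-\alpha}.
\]
The first part yields $\int H^\alpha(\gamma)\cdot h\,dx$ by \eqref{eq:H}. For the second part, periodicity and the smoothness of $q/w^2$ give
\[
 \int_{\varepsilon<|w|<\frac12}\partial_w|\Delta\gamma|^{-\alpha}dw=\varepsilon^{-\alpha}\big(F(q(x,-\varepsilon))-F(q(x,\varepsilon))\big)=O(\varepsilon^{3-\alpha})
\]
uniformly in $x$. This tends to zero, which proves \eqref{eq:variation}.

\end{document}
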